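\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,hmargin=1.4in,vmargin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\HHH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The optimal radius estimate]{The optimal radius estimate for stable CMC surfaces in $\SSS^2\times\RR$ and in Berger spheres with short fibers}
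\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a stable surface of constant mean curvature $H$ in $\EE(\kappa,\tau)$, $\kappa\geq4\tau^2$, has intrinsic radius at most $\pi/\sqrt{4H^2+\kappa}$, unless it is a slice of $\SSS^2\times\RR$. Equality holds only for the rotational hemispheres and for a slice with one point removed. Mazet had found the optimal constant in space forms, while the known bounds in $\SSS^2\times\RR$ and in the Berger spheres were not sharp. The proof uses the Abresch--Rosenberg tensor to obtain a weighted stability identity and a Laplacian comparison, both of which are exact on the rotational spheres. We deduce a sharp bound for the diameter in terms of the Morse index and extend the estimate to Killing submersions with pinched base curvature. We also show that the estimate fails in every $\EE(\kappa,\tau)$ with $\kappa<4\tau^2$.
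\end{abstract}
\maketitle

\section{Introduction}
A stable surface of constant mean curvature (CMC) $H>0$ in $\RR^3$ cannot contain a large geodesic disk. Ros and Rosenberg \cite{RR} bounded the distance from any of its points to its boundary by $\pi/H$. Mazet \cite{Mazet} obtained the optimal value $\pi/(2H)$, which is the radius of a hemisphere, and its counterparts in the other space forms. In a general three-manifold, Rosenberg \cite{Rosenberg} gave a bound in terms of $H$ and the scalar curvature. Let $\EE(\kappa,\tau)$ be the simply connected homogeneous space that fibers over a surface of curvature $\kappa$ with bundle curvature $\tau$. There Rosenberg's bound is
\begin{equation}\label{old}
\frac{2\pi}{\sqrt{3(3H^2+\kappa-\tau^2)}}.
\end{equation}
Related distance estimates appear in \cite{MPR,Espinar}. They are based on a constant lower bound for a curvature term, and they are not attained. To our knowledge, the optimal constant had not been determined in any $\EE(\kappa,\tau)$ of nonconstant curvature.

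When $4H^2+\kappa>0$, the space $\EE(\kappa,\tau)$ contains a rotational CMC sphere, and by Abresch and Rosenberg \cite{AR1,AR2} it contains no other CMC sphere with the same $H$. The problem is to decide whether half of this sphere has the largest radius among stable surfaces. Mazet's argument rests on the inequality $K\leq H^2$ for the Gauss curvature, which is an equality on the whole round sphere. The rotational spheres of $\EE(\kappa,\tau)$ are not umbilical and their curvature is not constant, so no constant curvature bound is sharp on them. We replace it by a bound that involves the angle function and its gradient, and whose defect is the squared norm of the Abresch--Rosenberg tensor. The answer to the problem turns out to be affirmative exactly when $\kappa\geq4\tau^2$.

\subsection*{The radius estimate}
An \emph{$H$-surface} is a connected, two-sided, immersed surface $\Sigma$ without boundary whose normalized mean curvature is the constant $H$. It need not be complete. It is \emph{stable} if
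\begin{equation}\label{index-form}
Q(f)=\int_\Sigma\big(|\nabla f|^2-Vf^2\big)\geq0,\qquad V=|A|^2+\Ric(N,N),
\end{equation}
for every compactly supported Lipschitz function $f$. Here $N$ is the unit normal and $A$ the shape operator. For $p\in\Sigma$ put
\[
\rho(p)=\sup\{s>0:\ \text{the closed intrinsic ball of center $p$ and radius $s$ is compact}\}.
\]
If $\Sigma$ is the interior of a compact surface with boundary, then $\rho(p)$ is the distance from $p$ to the boundary. If $\Sigma$ is complete, then $\rho\equiv\infty$.

Our main range of parameters is
\begin{equation}\label{range}
\kappa\geq4\tau^2,\qquad a:=\sqrt{4H^2+\kappa}>0.
\end{equation}
It comprises $\SSS^2(\kappa)\times\RR$, the Berger spheres whose fibers are shorter than in the round metric, and the space forms $\RR^3$ and $\SSS^3$, which occur for $\kappa=4\tau^2$. Let $\xi$ be the vertical unit Killing field and $\nu=\ip N\xi$ the angle function. For $(H,\tau)\neq(0,0)$, a \emph{hemisphere} is a surface congruent to one of the two components of $\{\nu\neq0\}$ in the rotational $H$-sphere. Its \emph{pole} corresponds to the point where $\nu^2=1$.

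\begin{maintheorem}\label{main-radius}
Let $\Sigma$ be a stable $H$-surface in $\EE(\kappa,\tau)$, in the range \eqref{range}, which is not a slice of $\SSS^2(\kappa)\times\RR$. Then
\begin{equation}\label{radius}
\rho(p)\leq\frac{\pi}{\sqrt{4H^2+\kappa}}\qquad\text{for every }p\in\Sigma.
\end{equation}
Equality holds at $p$ if and only if $\Sigma$ is a hemisphere with pole $p$, or $H=\tau=0$ and $\Sigma$ is a slice from which the antipode of $p$ has been removed.
\end{maintheorem}
There is no assumption on the topology of $\Sigma$ or on its embeddedness. The theorem has the following consequence for the Morse index, that is, the maximal dimension of a space of compactly supported functions on which $Q$ is negative definite.

\begin{corollary}\label{diameter}
Let $\Sigma$ be a complete $H$-surface in $\EE(\kappa,\tau)$, in the range \eqref{range}, which is not a slice and has finite Morse index $\iota$. Then $\Sigma$ is compact and
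\[
\diam\Sigma\leq\frac{2\pi\,\iota}{\sqrt{4H^2+\kappa}}.
\]
Equality holds if and only if $\Sigma$ is a rotational sphere.
\end{corollary}

\subsection*{The comparison theorem}
One half of the proof does not use stability. Let $D_s\subset T_p\Sigma$ be the open disk of radius $s$ about the origin. We shall see that $\exp_p$ is a local diffeomorphism on $D_s$ for $s\leq\min\{\rho(p),\pi/a\}$. We give $D_s$ the pulled-back metric and write $r$ for the distance to the origin.

\begin{maintheorem}\label{main-comparison}
Let $\Sigma$ be an $H$-surface in $\EE(\kappa,\tau)$, in the range \eqref{range}. For $0<r<\min\{\rho(p),\pi/a\}$,
\begin{equation}\label{laplacian}
\Delta r\geq\frac a2\cot\frac{ar}2-\frac{(\kappa-4\tau^2)\nu^2}{2a}\tan\frac{ar}2 .
\end{equation}
If $\rho(p)\geq\pi/a$, then
\begin{equation}\label{area}
\int_{D_{\pi/a}}\big(4H^2+\kappa+(\kappa-4\tau^2)\nu^2\big)\geq8\pi .
\end{equation}
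Both are equalities on a hemisphere with pole $p$.
\end{maintheorem}
The other half shows that stability forces the reverse of \eqref{area}. The test function is $\sqrt{a^2-(\kappa-4\tau^2)\nu^2}\,\cos(ar/2)$, which on a hemisphere is a constant multiple of the Jacobi function $\nu$.

\subsection*{Variable base curvature}
The inequality \eqref{radius} does not depend on the holomorphicity of the Abresch--Rosenberg differential, and it survives the loss of homogeneity. By a \emph{Killing submersion} we mean a Riemannian submersion from an oriented three-manifold $E$ onto a surface $M$ whose fibers are the orbits of a unit Killing field $\xi$; see \cite{Manzano}.

\begin{maintheorem}\label{main-variable}
Let $E\to M$ be a Killing submersion with constant bundle curvature $\tau$, and let $(H,\tau)\neq(0,0)$. Assume that the Gauss curvature of $M$ satisfies
\begin{equation}\label{pinching}
4\tau^2\leq\kappa\leq K_M\leq\kappa+3(H^2+\tau^2)
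\end{equation}
for a constant $\kappa$. Then every stable $H$-surface in $E$ satisfies \eqref{radius}. If equality holds at $p$, then $K_M=\kappa$ on the projection of the ball of center $p$ and radius $\rho(p)$.
\end{maintheorem}
For example, this applies to $M\times\RR$ with $M$ closed and $\kappa=\min K_M\geq0$, provided $H\neq0$ and $3H^2\geq\max K_M-\min K_M$.

\subsection*{Scope of the results}
The hypothesis $\kappa\geq4\tau^2$ in Theorem \ref{main-radius} is necessary.

\begin{maintheorem}\label{main-failure}
Let $\kappa<4\tau^2$ and $4H^2+\kappa>0$. The hemispheres of $\EE(\kappa,\tau)$ are still stable and have radius $\pi/\sqrt{4H^2+\kappa}$. However, the rotational $H$-sphere contains a stable geodesic ball of strictly larger radius.
\end{maintheorem}
We do not determine the optimal constant for $\kappa<4\tau^2$. Nor do we know whether the upper bound in \eqref{pinching} is needed; it serves only to exclude conjugate points. Table \ref{summary} compares Theorem \ref{main-radius} with the earlier results. In the range \eqref{range}, the quotient of \eqref{old} by the optimal constant lies between $2/\sqrt3$ and $4/3$.

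\begin{table}[htbp]
\caption{Radius bounds for stable $H$-surfaces.}\label{summary}
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lll@{}}
\hline
Space & Earlier bound & Optimal bound\\
\hline
$\RR^3$, $\SSS^3$ ($\kappa=4\tau^2$) & optimal \cite{Mazet} & $\pi/\sqrt{4H^2+\kappa}$\\
$\SSS^2(\kappa)\times\RR$ & $2\pi/\sqrt{9H^2+3\kappa}$ \cite{Rosenberg} & $\pi/\sqrt{4H^2+\kappa}$\\
Berger spheres, $\kappa>4\tau^2$ & $2\pi/\sqrt{9H^2+3\kappa-3\tau^2}$ \cite{Rosenberg} & $\pi/\sqrt{4H^2+\kappa}$\\
\hline
\end{tabular}
\end{table}

Integrating the Gauss curvature against a radial test function is Pogorelov's method \cite{Pogorelov}. From Mazet \cite{Mazet} we take the plan of lifting to the tangent plane and playing the resulting inequality against a lower area bound. The tensorial form of the Abresch--Rosenberg differential was studied in \cite{Batista,ET}, and Lemma \ref{algebra} is a form of an identity of Espinar and Rosenberg \cite{ER}. Test functions depending on $\nu$ were used for closed surfaces in \cite{TU,EM}. What is added here is the weight in Proposition \ref{weighted} and the comparison of Section \ref{comparison-section}, in which the reference Jacobi field is built from the angle function of the surface itself.

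\textbf{Plan of the paper}. The structure equations are collected in Section \ref{geometry}. Section \ref{model-section} treats the tensor and the rotational spheres. Sections \ref{stability-section} and \ref{comparison-section} give the upper and the lower area bound. They are combined in Section \ref{radius-section} to prove Theorems \ref{main-radius} and \ref{main-variable} and Corollary \ref{diameter}. Theorem \ref{main-failure} is proved in Section \ref{failure-section}.

\section{Structure equations and sign conventions}\label{geometry}
Let $E\to M$ be a Killing submersion with constant bundle curvature $\tau$, so that $\bar\nabla_X\xi=\tau X\times\xi$. Its Ricci tensor has the eigenvalue $2\tau^2$ on $\xi$ and the eigenvalue $K_M-2\tau^2$ on $\xi^\perp$. The spaces $\EE(\kappa,\tau)$ correspond to $K_M\equiv\kappa$. On an $H$-surface write
\[
\xi=T+\nu N,\qquad AX=-\bar\nabla_XN,\qquad JX=N\times X,\qquad A=H\Id+A^\circ .
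\]
Thus $|T|^2=1-\nu^2$. Let $\pm m$ be the eigenvalues of $A^\circ$, so that $(A^\circ)^2=m^2\Id$. The tangent and normal parts of $\bar\nabla_X\xi=\tau X\times\xi$ are
\begin{equation}\label{compat}
\nabla_XT=\nu(AX-\tau JX),\qquad \nabla\nu=-AT-\tau JT;
\end{equation}
compare \cite{Daniel}. Since $\xi$ is a Killing field and $H$ is constant,
\begin{equation}\label{jacobi}
\Delta\nu+V\nu=0 .
\end{equation}
The sectional curvature of the tangent plane is $K_M-\tau^2-\Ric(N,N)$. The Gauss equation and the definition of $V$ therefore give
\begin{equation}\label{gauss}
\begin{aligned}
K&=H^2-m^2+\tau^2+(K_M-4\tau^2)\nu^2,\\
V&=2H^2+2m^2+K_M-2\tau^2-(K_M-4\tau^2)\nu^2 .
\end{aligned}
\end{equation}

All our statements are invariant under homotheties. From now on we assume
\[
4H^2+\kappa=4,
\]
so that the bound in \eqref{radius} is $\pi/2$. Put
\[
h=\sqrt{H^2+\tau^2},\qquad c=\frac{\kappa-4\tau^2}{4}=1-h^2,\qquad \delta=K_M-\kappa,
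\]
where $\delta$ is regarded as a function on $\Sigma$. Then \eqref{gauss} becomes
\begin{equation}\label{KV}
K=1-c-m^2+(4c+\delta)\nu^2,\qquad V+K=3+c+m^2+\delta .
\end{equation}
If $h>0$, define $\hat T=(HT+\tau JT)/h$. Then $|\hat T|=|T|$, and \eqref{compat} gives
\begin{equation}\label{That}
\nabla\nu=-A^\circ T-h\hat T,\qquad \diver\hat T=2h\nu .
\end{equation}
Finally, set
\[
W=\sqrt{1-c\nu^2}=\sqrt{h^2+c|T|^2}.
\]
This function is smooth and positive if $h>0$. If $h=0$, it is the locally Lipschitz function $|T|$.

\section{The tensor and the model sphere}\label{model-section}
In this section $h>0$, and $c$ may have either sign. Define the symmetric trace-free tensors
\begin{equation}\label{Bdef}
P=T\otimes\hat T+\hat T\otimes T-\ip T{\hat T}\Id,\qquad B=hA^\circ-cP .
\end{equation}
In a conformal coordinate $z$,
\[
B(\partial_z,\partial_z)=\frac{H-i\tau}{2h}\Big(2(H+i\tau)\ip{A\partial_z}{\partial_z}-(\kappa-4\tau^2)\ip T{\partial_z}^2\Big).
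\]
In $\EE(\kappa,\tau)$ the expression in parentheses is the Abresch--Rosenberg differential, which is holomorphic \cite{AR1,AR2}. In particular, $B=0$ on the rotational $H$-sphere, which we denote by $\mathcal S$. In a Berger sphere $\mathcal S$ may fail to be embedded \cite{Torralbo}.

\begin{lemma}\label{algebra}
On every $H$-surface,
\[
W^2\big(m^2+c|T|^2\big)-c|\nabla\nu|^2=\tfrac12|B|^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{That}, $|\nabla\nu|^2=(m^2+h^2)|T|^2+2h\ip{A^\circ T}{\hat T}$. Since $W^2=h^2+c|T|^2$, the left side equals
\[
h^2m^2-2hc\ip{A^\circ T}{\hat T}+c^2|T|^4 .
\]
So does the right side, because $|A^\circ|^2=2m^2$, $|P|^2=2|T|^4$ and $\ip{A^\circ}P=2\ip{A^\circ T}{\hat T}$.
\end{proof}

The next lemma describes $\mathcal S$ in the coordinates that we need. The equivalence of its index form with that of the round sphere is due to Torralbo and Urbano \cite{TU}.

\begin{lemma}\label{model}
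On $\mathcal S$ the function $\nu$ has exactly two critical points, with values $1$ and $-1$. Let $(\varrho,\theta)$ be geodesic polar coordinates about the first, and put $d=1-c\sin^2\varrho$. Then $0\leq\varrho\leq\pi$ and
\begin{equation}\label{sphere}
g=d\varrho^2+(1-c\sin^2\varrho)\sin^2\varrho\,d\theta^2,\qquad
\nu=\frac{\cos\varrho}{\sqrt d},\qquad W=\frac h{\sqrt d}.
\end{equation}
The sphere has Morse index one and diameter $\pi$, and $d^{-1/2}\sin\varrho\cos\theta$ is a Jacobi function. Each hemisphere is a stable geodesic ball of radius $\pi/2$ about its pole.
\end{lemma}
\begin{proof}
From $B=0$ and $PT=|T|^2\hat T$ we get $A^\circ T=(c/h)|T|^2\hat T$. Hence, by \eqref{That},
\begin{equation}\label{gradnu}
\nabla\nu=-\frac{W^2}{h}\,\hat T .
\end{equation}
The critical points of $\nu$ are thus the zeros of $T$. At such a point $A^\circ=0$ and $\nabla T=\pm(H\Id-\tau J)$, so the zero is nondegenerate and has index $1$. There are therefore exactly two of them, the maximum and the minimum of $\nu$.

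Define $\varrho\in[0,\pi]$ by the formula for $\nu$ in \eqref{sphere}. Then
\[
W^2=\frac{h^2}{d},\qquad |T|=\frac{h\sin\varrho}{\sqrt d},\qquad \frac{d\nu}{d\varrho}=-\frac{h^2\sin\varrho}{d^{3/2}},
\]
and \eqref{gradnu} gives $\nabla\varrho=\hat T/|T|$ away from the two critical points. So $\varrho$ is the distance to the point where $\nu=1$. By \eqref{That},
\[
\Delta\varrho=\frac{2h\nu}{|T|}-\partial_\varrho\log|T|=\partial_\varrho\log\big(\sqrt d\,\sin\varrho\big).
\]
This gives the metric in \eqref{sphere}. The two poles are at distance $\pi$, and any two points are joined through one of the poles by a path of length at most $\pi$.

Write $\nu=\cos\vartheta$. Then $g_0=(h/d)^2g=d\vartheta^2+\sin^2\vartheta\,d\theta^2$ is the round metric. Comparing $\Delta_{g_0}\nu=-2\nu$ with \eqref{jacobi}, we find $Vg=2g_0$. Thus $Q$ is the quadratic form of $-\Delta_{g_0}-2$. It has index one, and its kernel contains $\sin\vartheta\cos\theta=h\,d^{-1/2}\sin\varrho\cos\theta$. A hemisphere is stable because $|\nu|$ is a positive Jacobi function on it.
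\end{proof}

\begin{lemma}\label{unique}
Let $\psi:\Sigma\to\EE(\kappa,\tau)$ be an $H$-surface, let $s\leq\rho(p)$, and assume that $B=0$ on $\exp_p(D_s)$. There are a rotational $H$-sphere $\psi_0:\mathcal S\to\EE(\kappa,\tau)$ and a point $p_0\in\mathcal S$ such that $\psi\circ\exp_p=\psi_0\circ\exp_{p_0}$ on $D_s$, with equal unit normals.
\end{lemma}
\begin{proof}
The isometries preserving $\xi$ and the orientation act transitively on the unit vectors with a given vertical component. By Lemma \ref{model}, we may therefore place $\mathcal S$ so that it has the same position and normal at some point $p_0$ as $\Sigma$ has at $p$. On both surfaces $A=H\Id+(c/h)P$, and by \eqref{Bdef} this is one and the same smooth function of the unit vector $N$. Along an intrinsic geodesic $\gamma$, the triple $(\gamma,\gamma',N)$ consequently solves the closed system
\[
\bar\nabla_{\gamma'}\gamma'=\ip{A\gamma'}{\gamma'}N,\qquad \bar\nabla_{\gamma'}N=-A\gamma' .
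\]
Uniqueness for ordinary differential equations gives the result.
\end{proof}

\section{The weighted stability identity}\label{stability-section}
In Sections \ref{stability-section}--\ref{radius-section} we assume
\begin{equation}\label{standing}
0\leq c\leq1,\qquad 0\leq\delta\leq3h^2 .
\end{equation}
This covers both \eqref{range} and \eqref{pinching}. Put $\eps=\sqrt c\,\nu$, so that $W^2=1-\eps^2$, and define the smooth functions
\[
\Gamma=\begin{cases}|\nabla\eps|^2/W^2,&h>0,\\ m^2,&h=0,\end{cases}
\qquad q=m^2+c|T|^2-\Gamma .
\]

\begin{lemma}\label{defect}
We have $q=|B|^2/(2W^2)$ if $h>0$, and $q=|T|^2$ if $h=0$. In particular $q\geq0$. Moreover,
\begin{gather}
|\nabla\eps|^2=W^2\Gamma,\qquad |\nabla W|^2=\eps^2\Gamma\quad\text{almost everywhere},\label{Gamma}\\
K+\Gamma=1+3\eps^2+\delta\nu^2-q,\label{Kidentity}\\
V-\Gamma=3+\eps^2+q+\delta-K.\label{Videntity}
\end{gather}
The first equality in \eqref{Gamma} holds at every point.
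\end{lemma}
\begin{proof}
For $h>0$, the formula for $q$ is Lemma \ref{algebra}, and \eqref{Gamma} follows from $W\nabla W=-\eps\nabla\eps$.

For $h=0$ we have $c=1$, so $q=|T|^2$. Also $\nabla\nu=-A^\circ T$, which gives the first equality in \eqref{Gamma} everywhere and the second where $T\neq0$. At almost every point of $\{T=0\}$ we have $\nabla W=0$ and $\nabla T=0$, and hence $m=0$ by \eqref{compat}.

In both cases $\Gamma=m^2+c-\eps^2-q$. Substituting this in \eqref{KV} gives \eqref{Kidentity} and \eqref{Videntity}.
\end{proof}

\begin{proposition}\label{weighted}
For every compactly supported Lipschitz function $\varphi$,
\begin{equation}\label{weighted-identity}
Q(W\varphi)=\int_\Sigma\Big\{(1-\eps^2)|\nabla\varphi|^2+\big(K-3-\eps^2-q-\delta\big)\varphi^2\Big\}.
\end{equation}
\end{proposition}
\begin{proof}
We have
\[
|\nabla(W\varphi)|^2=W^2|\nabla\varphi|^2+\varphi^2|\nabla W|^2+\tfrac12\ip{\nabla W^2}{\nabla\varphi^2}.
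\]
The function $W^2$ is smooth, and \eqref{jacobi} gives $-\frac12\Delta W^2=|\nabla\eps|^2-V\eps^2$. Integrate the last term by parts and use \eqref{Gamma} and $W^2+\eps^2=1$. The result is
\[
Q(W\varphi)=\int_\Sigma\big\{W^2|\nabla\varphi|^2-(V-\Gamma)\varphi^2\big\},
\]
and \eqref{Videntity} finishes the proof.
\end{proof}

By \eqref{KV} and \eqref{standing},
\begin{equation}\label{Kmax}
K\leq1+3c+\delta\leq4 .
\end{equation}
By Sturm comparison, no geodesic has conjugate points at distance less than $\pi/2$. Hence $\exp_p$ is a local diffeomorphism on $D_s$ for $s\leq\min\{\rho(p),\pi/2\}$. Composing it with the immersion makes $D_s$ an $H$-surface, and we keep the same notation for the pulled-back quantities. Its metric is $dr^2+j^2d\theta^2$, where
\begin{equation}\label{polar}
j''=-Kj,\qquad j(0,\theta)=0,\qquad j'(0,\theta)=1,\qquad j>0\ \text{ for }r>0 .
\end{equation}
Primes denote derivatives in $r$.

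Stability passes to such a disk. Indeed, a connected $H$-surface is stable if and only if it carries a positive function $u$ with $\Delta u+Vu\leq0$ (see \cite{FCS} and \cite[Lemma 2.1]{MPR}), and such a function can be pulled back by any local isometry. We write $D=D_{\pi/2}$.

\begin{proposition}\label{upper}
If $\Sigma$ is stable and $\rho(p)\geq\pi/2$, then
\begin{equation}\label{upper-bound}
\int_D\big\{1+\eps^2+(q+\delta)\cos^2r\big\}\leq2\pi .
\end{equation}
\end{proposition}
\begin{proof}
Let $1<k<\sqrt{3/2}$. Take $\varphi=\cos kr$ on $D_{\pi/(2k)}$, extended by zero to $D$. The function $\varphi^2$ and its first derivative vanish at $r=\pi/(2k)$. Two integrations by parts in $r$, using \eqref{polar}, give
\[
\int K\varphi^2=2\pi-\int_{D_{\pi/(2k)}}(\varphi^2)''=2\pi+2k^2\int_{D_{\pi/(2k)}}(\cos^2kr-\sin^2kr).
\]
Thus \eqref{weighted-identity} becomes
\begin{equation}\label{Ik}
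\begin{gathered}
Q(W\varphi)=2\pi-\int_{D_{\pi/(2k)}}I_k,\\
I_k=k^2(1+\eps^2)\sin^2kr+\big(3-2k^2+\eps^2+q+\delta\big)\cos^2kr .
\end{gathered}
\end{equation}
By stability the integral of $I_k$ is at most $2\pi$. The functions $I_k$ are nonnegative, and as $k\downarrow1$ they converge pointwise to the integrand of \eqref{upper-bound}. Now apply Fatou's lemma.
\end{proof}

\section{A comparison adapted to the angle function}\label{comparison-section}
Stability is not assumed in this section. On each ray from the origin define
\begin{equation}\label{reference}
j_0(r)=\sin r\,\exp\Big(-\int_0^r\eps(t)^2\tan t\,dt\Big).
\end{equation}
On a hemisphere with pole $p$ we have $\eps^2=c\cos^2r/(1-c\sin^2r)$, and so $j_0=j$ by \eqref{sphere}. In general, put
\begin{equation}\label{Theta}
\Theta=\Gamma+2\eps\eps'\tan r+\eps^2W^2\tan^2r .
\end{equation}
By \eqref{Gamma}, $|\eps'|\leq W\sqrt\Gamma$. Therefore
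\[
\Theta\geq\big(\sqrt\Gamma-|\eps|W\tan r\big)^2\geq0 .
\]

\begin{lemma}\label{wronskian}
The Wronskian $Y=j'j_0-jj_0'$ satisfies $Y(0)=0$ and
\begin{align}
Y'&=(q+\Theta-\delta\nu^2)\,jj_0,\label{Yprime}\\
(j\cot r)'&=-(1+\eps^2)j+\frac{\cot r}{j_0}\,Y .\label{jcot}
\end{align}
\end{lemma}
\begin{proof}
We have $j_0'/j_0=\cot r-\eps^2\tan r$. Differentiating once more,
\[
-\frac{j_0''}{j_0}=1+3\eps^2+2\eps\eps'\tan r+\eps^2(1-\eps^2)\tan^2r=1+3\eps^2+\Theta-\Gamma .
\]
By \eqref{Kidentity}, the right side is $K+q+\Theta-\delta\nu^2$. Together with $j''=-Kj$, this gives \eqref{Yprime}. For \eqref{jcot}, substitute $j'=(\cot r-\eps^2\tan r)j+Y/j_0$ in $(j\cot r)'=j'\cot r-j/\sin^2r$.
\end{proof}

For $0<t<s\leq\pi/2$ define, on each ray,
\[
\omega_s(t)=j_0(t)\int_t^s\frac{\cot r}{j_0(r)}\,dr,\qquad \omega=\omega_{\pi/2}.
\]
Since $\eps^2\leq1$, formula \eqref{reference} gives
\[
\frac{j_0(t)}{j_0(r)}\leq\frac{\sin t\cos t}{\sin r\cos r}\qquad(t<r).
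\]
Consequently
\begin{equation}\label{omega}
0<\omega(t)\leq\sin t\cos t\int_t^{\pi/2}\frac{dr}{\sin^2r}=\cos^2t .
\end{equation}
The second inequality is strict if $h>0$, because then $\eps^2\leq c<1$.

\begin{proposition}\label{lower}
If $\rho(p)\geq\pi/2$ and $D$ has finite area, then
\begin{equation}\label{lower-identity}
\int_D\big(1+\eps^2+\delta\nu^2\omega\big)=2\pi+\int_D(q+\Theta)\,\omega .
\end{equation}
\end{proposition}
\begin{proof}
Let $s<\pi/2$. Integrate \eqref{jcot} over $(0,s)$, and note that $j\cot r\to1$ as $r\to0$. Write $Y$ as the integral of \eqref{Yprime} and interchange the order of integration. This is legitimate because the right side of \eqref{Yprime} is $O(r^2)$ at the origin. After integrating in $\theta$ we obtain
\[
\ell(s)\cot s+\int_{D_s}\big(1+\eps^2+\delta\nu^2\omega_s\big)=2\pi+\int_{D_s}(q+\Theta)\,\omega_s,
\]
where $\ell(s)$ is the length of $\partial D_s$. The function $\ell$ is integrable on $(0,\pi/2)$ and the function $\tan$ is not. Hence $\ell(s)\cot s\to0$ along some sequence $s\uparrow\pi/2$. The two integrands are nonnegative and increase with $s$, so monotone convergence gives \eqref{lower-identity}.
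\end{proof}

\begin{proof}[Proof of Theorem \ref{main-comparison}]
Here $\delta=0$, so $Y\geq0$ by \eqref{Yprime}. Hence
\[
\Delta r=j'/j\geq j_0'/j_0=\cot r-\eps^2\tan r,
\]
which is \eqref{laplacian} for $a=2$. The integrand of \eqref{area} is $4(1+\eps^2)$. The inequality is trivial if $D$ has infinite area, and otherwise it follows from \eqref{lower-identity}. On a hemisphere with pole $p$ we have $j=j_0$. Then $Y=0$ and $q+\Theta=0$, so both inequalities are equalities.
\end{proof}

\section{The radius estimate and its equality case}\label{radius-section}
\begin{proposition}\label{rigid}
Assume \eqref{standing}. If $\Sigma$ is stable and $\rho(p)\geq\pi/2$, then
\[
q=\Theta=\delta=0\quad\text{on }D,\qquad \Gamma(p)=0,\qquad \int_D(1+\eps^2)=2\pi .
\]
\end{proposition}
\begin{proof}
By \eqref{upper-bound}, $D$ has finite area. Subtracting \eqref{lower-identity} from \eqref{upper-bound} gives
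\[
\int_D\Big\{q\,(\cos^2r+\omega)+\Theta\,\omega+\delta\,(\cos^2r-\nu^2\omega)\Big\}\leq0 .
\]
By \eqref{omega}, all three terms are nonnegative. Hence $q=\Theta=0$. If $h>0$, the coefficient of $\delta$ is positive and so $\delta=0$. If $h=0$, then $\delta=0$ by \eqref{standing}. Letting $r\to0$ in \eqref{Theta} gives $\Gamma(p)=0$. The last assertion now follows from \eqref{lower-identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-variable}]
The statement about equality is contained in Proposition \ref{rigid}, since $\exp_p(D)$ is the ball of radius $\pi/2$. Suppose that $\rho(p)>\pi/2$. Then $\delta=0$ on $\overline D$, so $K\leq1+3c<4$ there by \eqref{Kmax}. It follows that $\exp_p$ is a local diffeomorphism on some disk $D_s$ with $s>\pi/2$, and this disk is stable.

Let $f=W\cos r$ on $D$, extended by zero to $D_s$. This function is Lipschitz and has compact support. The computation \eqref{Ik} is now valid for $k=1$, and Proposition \ref{rigid} gives $Q(f)=0$. Since $Q$ is nonnegative, $f$ is a weak solution of $\Delta f+Vf=0$ on $D_s$. It is nonnegative, positive on $D$ and zero outside $D$. This contradicts the strong maximum principle.
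\end{proof}

\begin{proof}[Proof of Theorem \ref{main-radius}]
Hemispheres give equality by Lemma \ref{model}. If $h=0$, a slice is a sphere of curvature $4$ on which $V=0$. Removing the antipode of $p$ leaves a stable surface with $\rho(p)=\pi/2$.

Conversely, let $\Sigma$ be stable with $\rho(p)\geq\pi/2$. Put $U=\exp_p(D)$; this is the open ball of radius $\pi/2$ about $p$. We must show that $\Sigma$ is a slice or one of the two surfaces above.

\emph{The case $h>0$.} By Proposition \ref{rigid} and Lemma \ref{defect}, $B=0$ on $U$. Lemma \ref{unique} identifies the immersion of $D$ with $\psi_0\circ\exp_{p_0}$ for some $p_0\in\mathcal S$.

If $c=0$, the ambient space is a space form and $\mathcal S$ is an embedded round sphere of curvature $1$. Then $D$ is mapped injectively onto a hemisphere with pole $p_0$.

If $c>0$, then $\Gamma(p)=0$ means that $\nabla\nu(p)=0$. So $p_0$ is one of the two poles of $\mathcal S$, and $D$ is a hemisphere. By \eqref{sphere}, $r$ is a function of $\nu$ on $D$, so $r$ and $\nabla r$ descend to $U\setminus\{p\}$. Two radial geodesics that reach the same point therefore have the same length and the same final velocity, and they coincide.

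In either case $\exp_p$ is injective on $D$, and $U$ is a hemisphere with pole $p$. It remains to prove that $U=\Sigma$. Let $f=W\cos r$ on $U$ and $f=0$ elsewhere. By \eqref{sphere}, $f|_U$ is a positive Jacobi function that tends to zero at the boundary of the hemisphere, and $Q(f)=0$. The functions $(f-\eta)_+$, $\eta>0$, have compact support in $U$ and converge to $f$ in $H^1$ as $\eta\to0$. Moreover, $V$ is bounded on $U$. Hence $Q(f+\chi)\geq0$ for all $\chi\in C_c^\infty(\Sigma)$, and $f$ solves $\Delta f+Vf=0$ weakly on $\Sigma$. The strong maximum principle gives $f>0$ on $\Sigma$, that is, $U=\Sigma$.

\emph{The case $h=0$.} Now $q=|T|^2$ vanishes on $U$. By analyticity $T\equiv0$, so the immersion is a local isometry $\psi$ of $\Sigma$ into a slice $S$. The exponential map of $S$ is injective on $D$. Thus $\psi$ maps $U$ isometrically onto $S\setminus\{p^*\}$, where $p^*$ is the antipode of $\psi(p)$.

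Suppose that $U\neq\Sigma$, and take $x\in\partial U$. Then $\psi(x)=p^*$. The local inverse of $\psi$ at $x$ is defined on a disk about $p^*$. It agrees with $(\psi|_U)^{-1}$ at some point of the punctured disk, and hence on all of it. So $(\psi|_U)^{-1}$ extends to $S$. The image of the extension is open and compact, so it equals $\Sigma$, and $\Sigma$ is a slice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diameter}]
If $\Sigma$ were not compact, it would contain infinitely many disjoint balls of radius $\pi$. Each is unstable by Theorem \ref{main-radius}, so the index would be infinite. The same theorem gives $\iota\geq1$.

Suppose that $\diam\Sigma\geq\pi\iota$. On a minimizing geodesic choose $\iota+1$ points at successive distances $\pi$. The open balls of radius $\pi/2$ about them are disjoint, so at least one of them is stable. By Theorem \ref{main-radius} it is a hemisphere or a punctured slice. In the second case $\Sigma$ would be a slice, by analyticity. Hence $h>0$, and the holomorphic Abresch--Rosenberg differential vanishes on an open set. So $B\equiv0$.

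As in the proof of Lemma \ref{model}, all zeros of $T$ have index $1$, and \eqref{gradnu} shows that there is at least one. Thus the closed orientable surface $\Sigma$ is a sphere, and it is rotational by \cite{AR1,AR2}. For this sphere $\iota=1$ and the diameter is $\pi$, by Lemma \ref{model}.
\end{proof}

\section{Failure of the estimate for \texorpdfstring{$\kappa<4\tau^2$}{kappa < 4 tau squared}}\label{failure-section}
\begin{proof}[Proof of Theorem \ref{main-failure}]
Here $c<0$ and $h>1$. The assertion about hemispheres is part of Lemma \ref{model}. By \eqref{sphere}, the metric of $\mathcal S$ satisfies
\[
g\geq\tilde g:=d\varrho^2+\sin^2\varrho\,d\theta^2 .
\]
Let $p$ be the point $(\varrho,\theta)=(\pi/2,0)$ of the equator. Let $\Omega=\{\sin\varrho\cos\theta>0\}$ be the $\tilde g$-ball of radius $\pi/2$ about $p$. By Lemma \ref{model}, the function $u=d^{-1/2}\sin\varrho\cos\theta$ is a Jacobi function which is positive in $\Omega$ and vanishes on $\partial\Omega$. Hence $Q\geq0$ on $H^1_0(\Omega)$, with equality only for the multiples of $u$.

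The closed $g$-ball $C$ of radius $\pi/2$ about $p$ is contained in $\overline\Omega$. We claim that it does not contain the point $x=(\pi/2,\pi/2)$ of $\partial\Omega$. A path from $p$ to $x$ of $g$-length at most $\pi/2$ would minimize $\tilde g$-length, so it would be the equatorial arc. But this arc has $g$-length $h\pi/2>\pi/2$. This proves the claim, and it follows that $\Omega\setminus C$ is a nonempty open set.

Suppose that, for every $n\geq1$, the $g$-ball of radius $\pi/2+1/n$ about $p$ is unstable. Choose $f_n$ supported in it with $\int f_n^2=1$ and $Q(f_n)<0$. The sequence is bounded in $H^1(\mathcal S)$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a function $f$ supported in $C$ with $\int f^2=1$ and $Q(f)\leq0$. Since $\Omega$ has smooth boundary, $f\in H_0^1(\Omega)$. So $f$ is a nonzero multiple of $u$ on $\Omega$. This is impossible, because $f$ vanishes on $\Omega\setminus C$. Therefore one of these balls is stable.
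\end{proof}

\end{document}
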